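# $W^\pm+n\gamma$ production with leptonic decays at NLO QCD: small photon separations and the order of the radiation zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NLO QCD cross section for hadronic $\ell\nu+n\gamma$ production is obtained analytically, for every $n\ge2$, in the limit where the photon separations are of a small order $\rho$. Off-shell effects and radiation from the charged lepton are included. With smooth-cone isolation the fully differential cross section grows as $\rho^{3-2n}$, and we compute its coefficient. For $W\gamma\gamma$ production the diphoton mass spectrum therefore tends to a non-zero constant, which we give in closed form and which a jet veto does not change. We also show that the radiation zero of the Born amplitude is of order $n$, including the directions in which the photons cease to be parallel. For a fixed direction of the incoming quark, the K-factor grows at least as fast as $\rho^{3-4n}$ on approaching the zero.

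## 1 Introduction

Measurements of the electroweak self-couplings in triple gauge boson production depend on control of the QCD corrections, which are exceptionally large for $W\gamma\gamma$. Bozzi, Campanario, Rauch and Zeppenfeld [1] computed them at next-to-leading order (NLO), with leptonic decays and photon emission from the lepton. They found K-factors above 3 at the LHC and attributed them to the radiation zero of the leading order (LO) amplitude, which had been studied at NLO for a stable $W$ in Ref. [2]. Later work added $W\gamma\gamma$+jet production [3], electroweak corrections [4] and the two-loop amplitudes [5]. The NNLO calculation [6] finds a further increase of about 23%. All these cross sections are numerical and concern two photons.

The zero was discovered in $W\gamma$ production [7]. It persists for any number of exactly parallel photons [8–10], but these theorems do not say how fast the amplitude vanishes as the photons become parallel. For two photons, Baur et al. [11] observed numerically that the dip is much wider than for one, and that it fades only slowly with the opening angle.

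Here we treat the processes

$$pp,\;p\bar p\;\to\;\ell^\pm\nu+n\gamma+X \tag{1.1}$$

analytically, for arbitrary $n$, when the photon separations are of order $\rho\ll1$. There are two results.

1. At a distance $\rho$ from the radiation zero, every Born helicity amplitude is $O(\rho^n)$. For a resonant $W$ this exponent is attained. The $W\gamma\gamma$ zero is thus a double zero.
2. With Frixione's isolation [12], as used in Ref. [1], the NLO cross section grows as $\rho^{3-2n}$ for $n\geq2$. The coefficient is given in Eq. (3.3), and in elementary form for two photons in Eq. (3.8).

The second effect is caused by soft quarks and is independent of the zero. Smooth-cone isolation is known to be sensitive to quark emission [13], but to our knowledge neither result has been derived before. Both are asymptotic statements. We give no new fiducial cross section, and for the usual cut $R_{\gamma\gamma}>0.4$ the best numerical prediction remains that of Ref. [6].

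Section 2 treats the Born, real and virtual amplitudes and ends with analytic checks. In Section 3 we define the cuts, integrate over the emitted parton, and discuss the diphoton spectrum and the radiation zero. Section 4 concludes.

## 2 The calculation

All fermions are massless, and the $W$ propagator has a constant complex mass. Fix an axis at a non-zero angle to the beams. Let $\eta$ and $\bar\eta$ be null vectors along and opposite to it, with $\eta\cdot\bar\eta=1$. The photon momenta $k_i$ lie within an angle $O(\rho)$ of the axis, and their polarizations obey $\bar\eta\cdot\epsilon_i=0$. For a subset $I$ of $N=\{1,\dots,n\}$ we write $k_I=\sum_{i\in I}k_i$, and $k=k_N$.

The charged lepton stays away from the axis. Its transverse momentum, the photon energies and $(p_\ell+p_\nu)^2$ stay away from zero. In estimates, momenta are measured in units of the hard scale, and $c,C$ denote positive constants independent of $\rho$. No Born propagator is singular as $\rho\to0$, so the Born amplitude $M_B$ is bounded.

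### 2.1 Born amplitude

We count all momenta $p_a$ and charges $Q_a$ as outgoing, absorb $e$ into $Q_a$, and put $P_a=\eta\cdot p_a$. Being within $O(\rho)$ of the zero means that, for a fixed $\kappa\neq0$,

$$d_a\equiv Q_a-\kappa P_a=O(\rho) \tag{2.1}$$

for both incoming quarks. For $u\bar d$ collisions this says $\cos\theta^*=-1/3+O(\rho)$, where $\theta^*$ is the angle between the axis and the $u$ quark in the partonic rest frame. We consider two amplitudes:

* **(A)** the production of an on-shell $W$ and $n$ photons, contracted with the lepton current at arbitrary decay angles;
* **(B)** the complete $\ell\nu+n\gamma$ amplitude, with the neutrino also within $O(\rho)$ of the axis.

Charge and momentum conservation extend Eq. (2.1) to the $W$, and in case (B) to the charged lepton. We show that in both cases, for all helicities,

$$\boxed{M_B=O(\rho^n).} \tag{2.2}$$

Brown and Kowalski [9] showed that a plane wave acts on a charged particle as a local gauge and Poincaré transformation. Non-parallel photons do not form a plane wave. We construct an approximate transformation of this kind and show that the remaining interaction costs one power of $\rho$ per photon.

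**Generating function.** Following Ref. [14], introduce commuting parameters with $t_i^2=0$ and the source-free field $A^\mu=\sum_i t_i\epsilon_i^\mu e^{ik_i\cdot x}$. The wave function of each charged leg, with photons attached in all possible ways, satisfies

$$L\Psi\equiv\big(D^2+m^2+2iQ\hat F\big)\Psi=0,\qquad D=\partial+iQA . \tag{2.3}$$

Here $\hat F$ is the field strength acting as a Lorentz generator. It equals $F^\mu{}_\nu$ on vectors and $\frac18F_{\mu\nu}[\gamma^\mu,\gamma^\nu]$ on spinors.

For fermions, Eq. (2.3) is the square of the Weyl equation. For the $W$, the unitary-gauge equation with a source $J$ is

$$D_\nu(D^\nu W^\mu-D^\mu W^\nu)+m_W^2W^\mu+iQF^{\mu\nu}W_\nu=J^\mu .$$

Its divergence gives $m_W^2\,D\cdot W=D\cdot J$, which vanishes for the massless quark current. The equation then reduces to $LW=J$, with $J=0$ for an external $W$.

Let $V$ be the Lorentz invariant $Wf\bar f'$ vertex. Then $M_B$ is the coefficient of $t_1\cdots t_n$ in $V(\Psi_u,\Psi_{\bar d},W)$ in case (A), and in $V(\Psi_\ell,\Psi_\nu,L^{-1}J)$ in case (B).

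**Weights.** We say that a series $\sum_I f_I\,t_I\,e^{ik_I\cdot x}$, with $t_I=\prod_{i\in I}t_i$, belongs to $\mathcal W_j$ if $f_I=O(\rho^{|I|-j})$ for all $I$. Weights add under multiplication, and a factor $\rho$ lowers the weight by one. It suffices to show that the vertex, without its overall plane wave, lies in $\mathcal W_0$.

We use the boosted basis consisting of $\eta/\rho$, $\rho\bar\eta$ and two transverse vectors. In this basis all components of $k_i$ are $O(\rho)$ and all components of $\epsilon_i$ are $O(1)$. Hence

$$A,\ \bar\eta\in\mathcal W_1,\qquad F,\ p_{a\perp}\in\mathcal W_0,\qquad \eta\in\mathcal W_{-1}, \tag{2.4}$$

and a derivative lowers the weight by one. The operator $\bar\eta\cdot\partial$ multiplies $f_I$ by $i\bar\eta\cdot k_I$. On series without a constant term it can therefore be inverted without changing the weight.

**The transformation.** Define $f$, without a constant term, by requiring that

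$$w=\bar\eta+\kappa A+\partial f$$

be null, that is, $2\bar\eta\cdot\partial f=-(\kappa A+\partial f)^2$. At order $t_I$ the right-hand side involves only proper subsets of $I$. Induction on $|I|$ gives $f\in\mathcal W_2$ and $w\in\mathcal W_1$.

The operator $w\cdot\partial$ differs from $\bar\eta\cdot\partial$ by a term that preserves weights and increases $|I|$. We can thus solve

$$w\cdot\partial\,g_a=-w\cdot(p_{a\perp}+d_aA),\qquad w\cdot\partial\,\Lambda=-\kappa\hat F\Lambda \tag{2.5}$$

recursively, with constant terms $0$ and $1$ respectively. This gives $g_a\in\mathcal W_1$ and, in the boosted basis, $\Lambda^{\pm1}\in\mathcal W_0$.

Since $\hat F$ is a Lorentz generator, $w\cdot\partial$ annihilates any invariant tensor transformed by $\Lambda$. The transformed tensor therefore equals its constant term. So $\Lambda$ is a complex Lorentz transformation, and it is the same for all legs.

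Now write

$$\Psi_a=e^{ip_a\cdot x+iS_a}\,\Lambda\,\tilde\Psi_a,\qquad S_a=P_af+g_a . \tag{2.6}$$

Dropping the label $a$, the kinetic momentum becomes $\pi\equiv p+\partial S+QA=Pw+b+r$, where

$$b=p_\perp+dA+\partial g\in\mathcal W_0,\qquad r=(\bar\eta\cdot p)\,\eta\in\mathcal W_{-1}.$$

Put $\Omega_\mu=\Lambda^{-1}\partial_\mu\Lambda$. By construction, $w^2=0$, $w\cdot b=0$ and $w\cdot\Omega=-\kappa\Lambda^{-1}\hat F\Lambda$. The operator acting on $\tilde\Psi$ is therefore exactly

$$\begin{aligned}\tilde L={}&(\partial+\Omega)^2+2i\pi\cdot\partial+i\Box S-2P\,w\cdot r-(b+r)^2+m^2\\&+2i(b+r)\cdot\Omega+2id\,\Lambda^{-1}\hat F\Lambda .\end{aligned} \tag{2.7}$$

The external spinors and polarization vectors are bounded in the laboratory basis, so we transform the spin indices back to that basis. For a Lorentz generator this costs at most one factor $1/\rho$, because the components of an antisymmetric tensor have boost weights $0,\pm1$. With laboratory spin indices we thus have $\Omega\in\mathcal W_0$ and $\Lambda^{-1}\hat F\Lambda\in\mathcal W_1$. Since $d=O(\rho)$, every term of Eq. (2.7) preserves $\mathcal W_0$.

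The part of $\tilde L$ that does not increase $|I|$ is multiplication by $m^2-(p+k_I)^2$. For an external charged leg and $I\ne\emptyset$, this equals $-2P\,\bar\eta\cdot k_I+O(\rho)$ and stays away from zero. For the internal $W$ the complex mass ensures the same for all $I$. Induction on $|I|$ gives $\tilde\Psi_a\in\mathcal W_0$ for the external charged legs, and shows that $\tilde L^{-1}$ preserves $\mathcal W_0$ for the internal $W$.

**The vertex.** The common factor $\Lambda$ drops out of $V$, leaving

$$e^{i\sum_aS_a}\;V(\tilde\Psi_1,\tilde\Psi_2,\tilde\Psi_3). \tag{2.8}$$

The phase $S_a$ is linear in $(P_a,p_{a\perp},d_a)$, and the conservation laws give

$$\sum_aP_a=-\eta\cdot k=O(\rho^2),\qquad \sum_ap_{a\perp}=O(\rho),\qquad \sum_ad_a=O(\rho^2). \tag{2.9}$$

Hence $\sum_aS_a\in\mathcal W_0$, which proves Eq. (2.2) in case (A).

In case (B), the quark current has the form (2.6) with phase $S_u+S_{\bar d}$ and a remainder in $\mathcal W_0$. By linearity this is the phase belonging to the momentum and charge of the $W$. So $L^{-1}J$ has the same form.

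It remains to bring the free neutrino wave into the form (2.6). Its $P$, $p_\perp$ and $d$ are as small as the sums in Eq. (2.9), so $S_\nu\in\mathcal W_0$. In the boosted basis its momentum is $O(\rho)$ and its spinor $u_\nu$ is $O(\rho^{1/2})$. Transforming $\Lambda^{-1}u_\nu$ back to the laboratory costs at most $\rho^{-1/2}$. Thus $\tilde\Psi_\nu=e^{-iS_\nu}\Lambda^{-1}u_\nu\in\mathcal W_0$, and Eqs. (2.8) and (2.9) complete the proof.

### 2.2 Real emission

We now drop condition (2.1) and consider the gluon-initiated channels. They have an outgoing quark or antiquark of momentum $q$ and charge $e\,e_q$.

Let $z_i=\bar\eta\cdot k_i/\bar\eta\cdot k$ and $\xi=\bar\eta\cdot q/\bar\eta\cdot k$. Write the momenta transverse to the axis as complex numbers $z_iv_i$ and $\xi v$. For a set of particles, $z_I$ is the total fraction and $v_I$ is the $z$-weighted mean of the $v_i$. The squared invariant mass of the set is

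$$s_I=z_I\sum_{i\in I}z_i|v_i-v_I|^2=\sum_{i<j\in I}z_iz_j|v_i-v_j|^2 .$$

A label $qI$ means that the quark is included. From here on $v_i=\rho u_i$, with fixed and distinct $u_i$.

In light-front components [15], the Weyl equation for the outgoing leg reads

$$\pi^+\chi+\bar\pi_\perp\psi=0,\qquad \pi_\perp\chi+\pi^-\psi=0 .$$

We remove a factor $\sqrt2\,e\,e_q$ for each photon. Photon $i$ then contributes $(\lambda_i,\ \mu_i,\ \lambda_i\bar v_i+\mu_iv_i)$ to $(\pi_\perp,\bar\pi_\perp,\pi^-)$, where $(\lambda_i,\mu_i)=(1,0)$ or $(0,1)$ labels its helicity. Eliminating $\chi$ gives the exact recursion

$$\frac{s_{qI}}{z_{qI}}\psi_I=-\sum_{i\in I}\Big[\lambda_i(\bar v_i-\bar v_{qI\setminus i})+\mu_i(v_i-v_{qI})\Big]\psi_{I\setminus i}+\sum_{i\ne j\in I}\frac{\lambda_i\mu_j}{z_{qI\setminus i}}\psi_{I\setminus ij}, \tag{2.10}$$

with $\psi_\emptyset=\sqrt\xi$ and $\chi_I=-\bar v_{qI}\psi_I-\sum_{j\in I}\mu_j\psi_{I\setminus j}/z_{qI}$. The opposite fermion helicity gives the complex conjugate recursion.

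**A uniform bound.** Put $\Delta=\min_j|v-v_j|$ and $\tau=\xi\Delta^2$. Then, for every $q$,

$$|\psi_I|\le C\,\tau^{-1/2}(\rho^2+\tau)^{(1-|I|)/2}. \tag{2.11}$$

For $|I|\le1$ this is immediate. For $|I|\ge2$ the square bracket in Eq. (2.10) is at most $C\sqrt{s_{qI}}$ in modulus, the fractions in the denominators are bounded below, and $s_{qI}\ge c(\rho^2+\tau)$. The bound follows by induction. It also holds for $\chi_I$ if $I\neq\emptyset$.

Split the real amplitude as $M_R=M_\emptyset+M'$. Here $M'$ contains the graphs in which a non-empty set $I$ of photons is emitted from the outgoing leg after both the gluon and the $W$ vertex.

The rest of each such graph is bounded. Its timelike quark propagators have virtuality at least $(p_\ell+p_\nu)^2$. Its spacelike ones have virtuality $(p-k_J)^2$ or $(p-q-k_J)^2$, with $p$ an incoming momentum and $J\neq\emptyset$, and these stay away from zero. The $W$ and lepton propagators are bounded as before. Consequently

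$$|M'|^2\le\frac{C}{\tau\,(\rho^2+\tau)^{n-1}} . \tag{2.12}$$

The term $M_\emptyset$ is regular in the photon momenta at $\rho=0$. It contains the initial-state collinear singularity and obeys $|M_\emptyset|\le C(q\cdot p_g)^{-1/2}$.

**The scaling limit.** The region that will dominate is

$$\xi=\rho\,\xi',\qquad v=\sqrt\rho\;v',\qquad \xi',v'\ \text{fixed}. \tag{2.13}$$

Here $\tau\sim\rho^2$. For $I\ne\emptyset$ we have $s_{qI}/z_{qI}=(\tau+s_I/z_I)[1+o(1)]$ and $v_{qI}=v_I+O(\rho^{3/2})$. The first step of the recursion gives $\sqrt\tau\,\psi_{\{j\}}\to\lambda_je^{-i\arg v}$. The contact term containing $\psi_\emptyset$ is suppressed by $\sqrt\rho$.

To leading power, therefore, $\psi_I=e^{-i\arg v}\phi_I/\sqrt\tau$. Here $\phi_\emptyset=0$, $\phi_{\{j\}}=\lambda_j$, and for $|I|\ge2$

$$\Big(\tau+\frac{s_I}{z_I}\Big)\phi_I=-\sum_{i\in I}\Big[\lambda_i(\bar v_i-\bar v_{I\setminus i})+\mu_i(v_i-v_I)\Big]\phi_{I\setminus i}+\sum_{i\ne j\in I}\frac{\lambda_i\mu_j}{z_{I\setminus i}}\phi_{I\setminus ij}. \tag{2.14}$$

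The terms with $I\ne N$ and the component $\chi_N$ are smaller by at least one power of $\rho$. What multiplies $\psi_N$ tends to the tree amplitude $M_{\ell\nu q}$ for producing the leptons and a quark of momentum $k$. Summing over photon helicities,

$$\sum|M'|^2=|M_{\ell\nu q}|^2\,(8\pi\alpha e_q^2)^n\,\frac{G_n(\tau)}{\tau}+o(\rho^{-2n}),\qquad G_n=\sum_{\rm hel.}|\phi_N|^2 . \tag{2.15}$$

### 2.3 Virtual corrections

The infrared poles of the one-loop amplitude multiply $M_B$ and cancel in the usual way [1, 16]. Closed quark loops do not contribute at this order. For the finite remainder $\widetilde M_V$ we need only an upper bound. This is the one step for which we use standard infrared power counting [17] in place of an explicit inequality.

The only invariants that vanish as $\rho\to0$ are the $k_I^2$. The associated pinch surfaces have $m+1$ consecutive quark propagators collinear to the photons, separated by $m\le n$ photon vertices. The loop measure gives $\rho^4$ and the denominators give $\rho^{-2m-2}$. Each transverse photon vertex between collinear quarks gives a factor $\rho$. The product is $\rho^{2-m}$. The end points, where one quark is soft, are no more singular. Up to logarithms,

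$$\widetilde M_V=O(\rho^{2-n}). \tag{2.16}$$

For $n=2$ this agrees with one-loop collinear factorization [18]: no particle splits into two photons at this order, so there is no collinear pole.

### 2.4 Checks

For one photon, with the fractions rescaled so that $z_1+\xi=1$, Eq. (2.10) gives the familiar splitting factor $8\pi\alpha e_q^2(1+\xi^2)/[(1-\xi)s_{q1}]$.

For two photons, Eq. (2.14) gives zero for equal helicities. For $\lambda_1=\mu_2=1$ it gives $\phi_N=z_1(v_1-v_2)/(\tau+s_{12})$. Thus

$$G_2(\tau)=\frac{z_1^2+z_2^2}{z_1z_2}\,\frac{s_{12}}{(s_{12}+\tau)^2}. \tag{2.17}$$

This can be compared with the known triple-collinear factor $(8\pi\alpha e_q^2)^2\hat P/s_{123}^2$ [19], where label 3 denotes the quark and

$$\hat P=\frac{s_{123}^2\,z_3(1+z_3^2)}{2s_{13}s_{23}z_1z_2}+\frac{s_{123}}{s_{13}}\,\frac{z_3(1-z_1)+(1-z_2)^3}{z_1z_2}-\frac{s_{23}}{s_{13}}+(1\leftrightarrow2).$$

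Setting $s_{i3}=z_i\tau$ and $z_3\to0$ gives $\hat P/s_{123}^2=G_2/\tau$, in agreement with Eq. (2.15).

## 3 Results

### 3.1 Definition of scales and cuts

The renormalization and factorization scales are of the order of the hard scale. We fix the photon and charged-lepton momenta and the neutrino rapidity, and let the neutrino absorb the transverse recoil. With $d\Phi=dy_\nu\prod_{j=\ell,\gamma_i}d^3p_j/[(2\pi)^32E_j]$, the LO cross section at collider energy $\sqrt S$ is

$$\frac{d\sigma^{LO}}{d\Phi}=\sum_{ab}\mathcal N_{ab}\,\overline{|M_B|^2},\qquad \mathcal N_{ab}=\frac{\pi f_a(x_a)f_b(x_b)}{n!\;x_ax_bS^2}. \tag{3.1}$$

The momentum fractions are fixed by $\Phi$ and lie strictly between 0 and 1. Any positive lower cut on the transverse mass of the lepton pair keeps $(p_\ell+p_\nu)^2$ away from zero.

We use the isolation of Refs. [1, 12]. A parton at distance $R_j\le\delta_0$ from photon $j$ must satisfy

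$$E_T\le p_{Tj}\,\frac{1-\cos R_j}{1-\cos\delta_0}. \tag{3.2}$$

Cuts on jets above a fixed transverse momentum, including a veto, may be added without affecting what follows. We write $p_T=\sum_ip_{Ti}$ and $z_{\min}=\min_iz_i$. At small angles, $z_i\simeq p_{Ti}/p_T$ and $|v_i-v_j|\simeq p_TR_{ij}$, and likewise for the quark.

### 3.2 Integrated results

After integration over the emitted parton, the complete NLO cross section for $n\ge2$ and $\rho\to0$ is

$$\boxed{\begin{aligned}\frac{d\sigma^{NLO}}{d\Phi}&=[1+o(1)]\;J_n\sum_{ab\to\ell\nu q}\mathcal N_{ab}\,\overline{|M_{\ell\nu q}|^2}\,(8\pi\alpha e_q^2)^n,\\ J_n&=\frac{\sqrt{z_{\min}}}{32\pi^2\,p_T\sin(\delta_0/2)}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,G_n(\tau).\end{aligned}} \tag{3.3}$$

The sum runs over the gluon-initiated channels. Since $G_n$ is rational in $\tau$, the integral is elementary. By homogeneity, $J_n\propto\rho^{3-2n}$.

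**The leading term.** The quark phase space is $\xi\,d\xi\,d^2v/(16\pi^3)$. In the region (2.13), the cut (3.2) becomes

$$\xi\le c_0|v|^2/p_T^2,\qquad c_0=\frac{z_{\min}}{4\sin^2(\delta_0/2)} .$$

For any non-negative function $G$, changing variables from $\xi$ to $\tau=\xi|v|^2$ gives

$$\begin{aligned}\int_{\xi\le c_0|v|^2/p_T^2}\frac{\xi\,d\xi\,d^2v}{16\pi^3}\,\frac{G(\tau)}{\tau}&=\int_0^\infty\frac{d\tau\,G(\tau)}{16\pi^2}\int_{p_T\sqrt{\tau/c_0}}^\infty\frac{d|v|^2}{|v|^4}\\&=\frac{\sqrt{c_0}}{16\pi^2p_T}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,G(\tau).\end{aligned} \tag{3.4}$$

Inserting Eq. (2.15) yields Eq. (3.3), provided that the limit can be taken under the integral.

To justify this, note that $\xi\le C\Delta^2$ throughout the accepted phase space. For small $\Delta$ this follows from the isolation cut, and otherwise from the boundedness of $\xi$. By Eq. (2.12), the integrand in the variables (2.13), divided by $\rho^{3-2n}$, is then bounded by a sum of $n$ translates of one fixed function. That function is integrable, by Eq. (3.4) with $G=(1+\tau)^{1-n}$ and $n\ge2$. The shifts $\sqrt\rho\,u_j$ tend to zero, so the bounds converge in $L^1$. The dominated convergence theorem, in its form with convergent majorants, applies.

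**The other terms.** Each remaining contribution is $o(\rho^{3-2n})$.

* The Born term, the collinear remnants and the subtracted integral of $|M_\emptyset|^2$ are $O(1)$.
* The subtracted gluon emission is $O(1)$, since none of its propagators becomes singular as the photons approach each other. Isolation of the gluon adds a term proportional to $\int d^2v\,\ln\Delta$ over the cone, which is bounded.
* Outside a fixed cone around the incoming gluon, the interference of $M_\emptyset$ and $M'$ is $O(\rho^{(3-2n)/2})$ by the Cauchy–Schwarz inequality.
* Inside that cone, let $E$ and $\theta$ be the energy of the quark and its angle to the gluon. Then $|M_\emptyset|\le C/(\sqrt E\,\theta)$, and Eq. (2.12) gives $|M'|\le C\rho^{2-n}/E$. With the measure $E\,dE\,\theta\,d\theta$, the interference is $O(\rho^{2-n})$.
* The virtual term is $O(\rho^{2-n})$ up to logarithms, by Eq. (2.16).

**The coefficient is positive.** Take $\lambda_1=1$ and $\mu_j=1$ for all $j>1$. Then $\phi_I=0$ unless $1\in I$, and the contact term drops out of Eq. (2.14). At $\tau=0$ the solution is

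$$\phi_I=\prod_{j\in I\setminus1}\frac1{z_j(\bar v_1-\bar v_j)}, \tag{3.5}$$

because $\sum_{i\in I}z_i(v_i-v_I)(\bar v_i-\bar v_1)=s_I/z_I$. Hence $G_n(0)>0$ and $J_n>0$ for every $n\geq2$. This completes the derivation of Eq. (3.3).

The dominant quarks have $E_T\sim\rho\,p_T$ and lie at a distance $R\sim\sqrt\rho$ from the photons. They pass the isolation cut, although their invariant mass with a photon is as small as that of a photon pair. They are also too soft to be removed by a jet veto with a fixed threshold.

### 3.3 Differential cross sections

We now specialize to $W\gamma\gamma$ production. Let $z\le1/2$ be the momentum fraction of the softer photon. From Eq. (2.17) and $\int_0^\infty d\tau\,\tau^{-1/2}s/(s+\tau)^2=\pi/(2\sqrt s)$ we obtain

$$J_2=\frac{1}{64\pi\,p_TM_{\gamma\gamma}\sin(\delta_0/2)}\;\frac{z^2+(1-z)^2}{\sqrt z\,(1-z)} . \tag{3.6}$$

After integration over the azimuth of the pair, the two-photon phase space is the one-particle phase space of $k$ times

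$$\frac{dz\,dM_{\gamma\gamma}^2}{16\pi^2}. \tag{3.7}$$

The restriction $z\le1/2$ accounts for the identical photons. Let $d\sigma^{LO}_{\ell\nu q}$ be the tree-level cross section for the lepton pair and a quark or antiquark of momentum $k$. Then

$$\boxed{\lim_{M_{\gamma\gamma}\to0}\frac{d\sigma^{NLO}}{dz\,dM_{\gamma\gamma}}=\sum_q d\sigma^{LO}_{\ell\nu q}\;\frac{\alpha^2e_q^4}{8\pi\,p_T\sin(\delta_0/2)}\;\frac{z^2+(1-z)^2}{\sqrt z\,(1-z)}.} \tag{3.8}$$

The last factor has the primitive $2\,\mathrm{artanh}\sqrt z-\frac43z^{3/2}$, so a cut on the softer photon can also be applied in closed form.

The LO spectrum vanishes at least linearly in $M_{\gamma\gamma}$. Wherever the collinear Born amplitude is non-zero, the differential K-factor therefore grows as $\alpha_s\,p_T/M_{\gamma\gamma}$. For $n$ photons it grows as $\alpha_s\rho^{3-2n}$.

### 3.4 Radiation zero

We first show that the exponent in Eq. (2.2) is attained in case (A). Take parallel photons, $k_i=z_ik$, with a common circular polarization $\epsilon$. Define

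$$h=\sum_it_ie^{ik_i\cdot x},\qquad \tilde h=\sum_i\frac{t_i}{z_i}e^{ik_i\cdot x},\qquad F_0^{\mu\nu}=k^\mu\epsilon^\nu-\epsilon^\mu k^\nu .$$

Since $\epsilon^2=0$, the plane-wave solution [9] of Eq. (2.3) is the free wave multiplied by

$$\exp\Big[-\frac{Q_a}{k\cdot p_a}\big(\epsilon\cdot p_a\,\tilde h+\hat F_0\,h\big)\Big].$$

The generator $\hat F_0$ acts on only one type of Weyl index, as a nilpotent matrix of rank one. The vertex contracts a single pair of such indices, so it has the form $e^{-\mathcal S\tilde h}(V_0+hV_1)$, with $\mathcal S=\sum_aQ_a\,\epsilon\cdot p_a/k\cdot p_a$. Extracting the coefficient of $t_1\cdots t_n$ and using $\sum_iz_i=1$ gives

$$M_B^{W+n\gamma}=\frac{(-\mathcal S)^{n-1}}{z_1\cdots z_n}\;M_B^{W\gamma}(k). \tag{3.9}$$

Both $\mathcal S$ and the $W\gamma$ amplitude have a simple zero at $\cos\theta^*=-1/3$ [7, 20]. Together with Eq. (2.2), this shows that the spin-summed Born cross section for parallel photons vanishes exactly as

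$$\big(\cos\theta^*+\tfrac13\big)^{2n}. \tag{3.10}$$

For scalar charges and two photons of equal momentum, a product of two vanishing factors is already visible in Eq. (4.9) of Ref. [10].

Equations (2.2) and (3.10) give an analytic reason for the two numerical observations of Ref. [11]. The $W\gamma\gamma$ dip is quartic where the $W\gamma$ dip is quadratic. It is also filled no faster than the fourth power of the photon opening angle. Case (B) shows that the same suppression holds with all radiation from the lepton included, if the neutrino is aligned with the photons.

Finally, we combine the two results. The position of the zero depends on which hadron supplies the quark, so we retain one of the two assignments in the LO cross section. Equations (2.2) and (3.3) then give, on approaching its zero,

$$K=\frac{d\sigma^{NLO}/d\Phi}{d\sigma^{LO}/d\Phi}\;\ge\;c\,\alpha_s\,\rho^{3-4n}. \tag{3.11}$$

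For $W\gamma\gamma$ production the power is $\rho^{-5}$. Every channel in Eq. (3.3) is positive, so the bound also holds if the numerator is restricted to the same assignment. It holds in case (A) as well, since Section 3.2 is unchanged when $\Phi$ contains the rapidity and decay angles of an on-shell $W$. If the two assignments are summed, each fills the zero of the other, and only the growth $\rho^{3-2n}$ remains.

## 4 Conclusions

We have derived the leading behaviour of the NLO QCD cross section for $\ell\nu+n\gamma$ production at small photon separation, for all $n\ge2$ and with full leptonic decays. Two separate mechanisms enhance the K-factor. The radiation zero, identified as a cause in Refs. [1, 2], suppresses the Born cross section by $\rho^{2n}$. Soft quarks that pass the isolation cut enhance the NLO cross section by $\rho^{3-2n}$, whether or not a zero is nearby. A jet veto with a fixed threshold therefore cannot restore the multiphoton zero at NLO.

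These are fixed-order results, and they apply when $\rho\,p_T$ is well above the hadronic scale. We have not determined the size of the subleading terms at $R_{\gamma\gamma}\simeq0.4$. Equations (3.3) and (3.8) provide exact limits against which NLO programs can be tested at any photon multiplicity.
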